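\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\cone}{cone}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Aspherical orbifold groups are not quasi-isometrically rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kapovich asked whether the fundamental groups of closed aspherical $n$--dimensional orbifolds form a quasi-isometrically rigid class. In this paper, the answer is shown to be negative. For every $n\geq 5$, the fundamental group of some closed smooth aspherical $n$--manifold is quasi-isometric to a group which is not virtually isomorphic to the fundamental group of any closed smooth aspherical orbifold. For $n=5$, topological orbifolds are excluded as well.
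\end{abstract}

\section{Introduction}

A recurring theme of geometric group theory is that the large-scale geometry of a group can force it to act on a manifold. A class of groups is \emph{quasi-isometrically rigid} if every finitely generated group quasi-isometric to a member of the class is virtually isomorphic to a member of the class. Surface groups form such a class, by Gromov's polynomial growth theorem \cite{Gromov} and the work of Tukia, Gabai, and Casson and Jungreis on convergence groups \cite{Tukia,Gabai,CJ}. Building on the work of many authors, Ha\"issinsky and Lecuire proved the same for fundamental groups of compact $3$--manifolds \cite{HL}.

In higher dimensions, Gersten showed that Poincar\'e duality is a quasi-isometry invariant among groups with finite classifying spaces \cite{GerstenCD}. A group quasi-isometric to a manifold group may have torsion, so the natural class to consider consists of orbifold groups. In his list of open problems on quasi-isometric rigidity, Kapovich asked whether the class of fundamental groups of closed aspherical $n$--dimensional orbifolds is rigid \cite[Lecture 1, Section 4]{Kapovich}.

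The closest earlier results concern Nielsen realization. Davis and Leary \cite{DavisLeary} and Block and Weinberger \cite{BW} found finite extensions of aspherical manifold groups for which the classifying space for proper actions has no cocompact manifold model (see the work of Davis and L\"uck \cite{DavisLuck} for positive results). These groups contain aspherical manifold groups with finite index, so they do not answer Kapovich's question. To answer it, one needs an obstruction which survives in every finite index subgroup, and yet is destroyed by a quasi-isometry.

In this paper, such an obstruction is constructed. The first result concerns smooth orbifolds (Definition \ref{OrbifoldDef}).

\begin{theorem}\label{MainSmooth}
For every $n\geq 5$ there are a closed smooth aspherical $n$--manifold $N_n$ and a finitely presented group $H_n$ quasi-isometric to $\pi_1(N_n)$, such that $H_n$ is not virtually isomorphic to the fundamental group of any closed smooth aspherical orbifold.
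\end{theorem}

The obstruction is not a matter of smoothing theory. In dimension five it applies to all topological orbifolds.

\begin{theorem}\label{MainTop}
The group $H_5$ is not virtually isomorphic to the fundamental group of any closed aspherical topological orbifold.
\end{theorem}

Since $N_5$ is smooth, a single pair of groups answers the question in both categories.

\begin{corollary}
The class of fundamental groups of closed aspherical $5$--dimensional orbifolds is not quasi-isometrically rigid, whether orbifolds are taken to be smooth or topological. In the smooth category, the same is true in every dimension $n\geq 5$.
\end{corollary}

The examples have the form $H_n=Q\times\Z^{n-4}$. The group $Q$ acts on a contractible homology $4$--manifold, freely away from isolated points with stabilizers of order two. On the link of each such point, the stabilizer acts by a free involution with non-zero signature defect, the invariant of Browder and Livesay \cite{BL,LdM}. We build $Q$ with the reflection trick of Davis \cite{Davis83}. As in the examples of Mess \cite{Mess}, the input is a group that is not residually finite, and this keeps every involution of $Q$ in every finite index subgroup. The defects are then detected by an $L^2$--signature, in the manner of Chang and Weinberger \cite{CW}. Signature defects of singular points were used for a different realization problem by Fowler \cite{Fowler}. On the other hand, the singular points disappear in a suitable Seifert fibration \cite{LeeRaymond}. We arrange for its Euler class to be bounded, and an observation of Gersten \cite{GerstenBounded} supplies the quasi-isometry.

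We do not settle the question in dimension four, and we treat topological orbifolds only in dimension five. We also note that the local linearity in the definition of an orbifold is essential here. By the double suspension theorem \cite{Cannon}, $H_n$ does act properly and cocompactly on a contractible topological manifold.

Section \ref{SectionPrelims} collects background on orbifold groups, central extensions, and fixed sets. Section \ref{SectionSignatures} sets up the signature invariants, and Section \ref{SectionInvolution} produces the involution that appears on the links. Section \ref{SectionTorsion} constructs a group with torsion, no finite quotients, and a suitable bounded class. These ingredients are assembled into the group $Q$ in Section \ref{SectionQ}. The manifolds $N_n$ are built in Section \ref{SectionManifold}, and the proofs of Theorems \ref{MainSmooth} and \ref{MainTop} are completed in Section \ref{SectionOrbifolds}.

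\section{Preliminaries}\label{SectionPrelims}

Our references are \cite{Bredon} for finite transformation groups and \cite{KS,FQ} for topological manifolds. Manifolds have empty boundary unless a boundary is mentioned.

\begin{definition}[Virtual Isomorphism]
Groups $\Gamma$ and $H$ are \emph{virtually isomorphic} if there are finite index subgroups $\Gamma_1\leq\Gamma$ and $H_1\leq H$, with finite normal subgroups $K\trianglelefteq\Gamma_1$ and $K'\trianglelefteq H_1$, such that $\Gamma_1/K\cong H_1/K'$.
\end{definition}

A proper action on a manifold is \emph{locally linear} if each point has a Euclidean neighborhood on which its stabilizer acts linearly. Smooth proper actions are locally linear. An orbifold is \emph{aspherical} if its universal cover is a contractible manifold, so we may work with the following definition.

\begin{definition}[Aspherical Orbifold Group]\label{OrbifoldDef}
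A group is the \emph{fundamental group of a closed aspherical topological orbifold} if it acts properly, cocompactly, and locally linearly on a contractible topological manifold. The orbifold is \emph{smooth} if the manifold and the action are smooth. The action is not required to be faithful.
\end{definition}

All of our quasi-isometries come from the next lemma.

\begin{lemma}[\cite{GerstenBounded}]\label{Gersten}
Let $Q$ be finitely generated, and let $G$ be the central extension of $Q$ by $\Z$ defined by a bounded normalized cocycle $e:Q\times Q\to\Z$. Then $G$ is quasi-isometric to $Q\times\Z$.
\end{lemma}
\begin{proof}
Identify $G$ with the set $Q\times\Z$, with product $(q,m)(q',m')=(qq',m+m'+e(q,q'))$. Right multiplication by a generator in one group structure differs from right multiplication in the other by a bounded power of $(1,1)$. The identity map is therefore bi-Lipschitz.
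\end{proof}

Call an action \emph{tame} if it is proper and cocompact, and is either a simplicial action on a locally finite complex or a locally linear action on a manifold, possibly with boundary.

\begin{lemma}\label{CompactSupports}
Suppose that $\Gamma$ acts tamely on $Z$, and let $\F$ be a field. Then
$$H^*(Z\times_\Gamma E\Gamma;\F\Gamma)\cong H^*_c(Z;\F).$$
In particular, if $Z$ is $\F$--acyclic, then $H^*_c(Z;\F)\cong H^*(\Gamma;\F\Gamma)$ depends only on $\Gamma$.
\end{lemma}
\begin{proof}
Let $\pi:Z\to Z/\Gamma$ be the quotient map, and consider the Leray spectral sequence of $Z\times_\Gamma E\Gamma\to Z/\Gamma$. The stalks at $\pi(z)$ are the groups $H^j(\Gamma_z;\F\Gamma)$. They vanish for $j>0$, since $\Gamma_z$ is finite and $\F\Gamma$ is free over $\F\Gamma_z$. For $j=0$ they consist of the finitely supported functions on the orbit of $z$, and the sheaf is $\pi_!\F$. As $Z/\Gamma$ is compact, $H^*(Z/\Gamma;\pi_!\F)=H^*_c(Z;\F)$. If $Z$ is $\F$--acyclic, the projection to $B\Gamma$ is an isomorphism on cohomology with coefficients in $\F\Gamma$.
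\end{proof}

\begin{theorem}[Smith, see {\cite[Chapter III]{Bredon}}]\label{Smith}
Suppose that a finite $p$--group acts on a contractible manifold, or simplicially on a contractible finite dimensional complex. Then its fixed set is non-empty and $\F_p$--acyclic.
\end{theorem}

\begin{lemma}\label{FixedSets}
Suppose that $\Gamma$ acts properly, cocompactly, and locally linearly on a contractible manifold $Y$.
\begin{enumerate}[label=(\arabic*)]
\item If $g\in\Gamma$ has prime order $p$, then $Y^g$ is an $\F_p$--acyclic manifold on which the centralizer of $g$ acts tamely.
\item Every finite normal subgroup of $\Gamma$ acts trivially on $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
By local linearity and Theorem \ref{Smith}, only cocompactness needs to be checked in (1). Let $C$ be a compact set with $\Gamma C=Y$. If $\gamma C$ meets $Y^g$, then $\gamma^{-1}g\gamma$ is one of the finitely many elements with a fixed point in $C$. So these $\gamma$ lie in finitely many right cosets of the centralizer.

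For (2), we may divide by the kernel of the action and assume that it is faithful. Suppose that $g$ has prime order $p$ and lies in a finite normal subgroup. Its centralizer has finite index, and so acts tamely on both $Y$ and $Y^g$. If $n=\dim Y$, Lemma \ref{CompactSupports} gives $H^n_c(Y^g;\F_p)\cong H^n_c(Y;\F_p)\neq 0$. Hence $Y^g$ has dimension $n$. It is then open and closed in $Y$, which contradicts faithfulness.
\end{proof}

\section{Signatures}\label{SectionSignatures}

This section prepares Lemmas \ref{Acyclic}, \ref{Hypersurface}, and \ref{Defect}, which together form the obstruction. We use Ranicki's theory of algebraic Poincar\'e complexes \cite{RanickiATS}. Write
$$\LL^n(\Gamma)=L^n_p(\R\Gamma)\otimes\mathbb Q,$$
where $L^n_p(\R\Gamma)$ is the cobordism group of $n$--dimensional symmetric Poincar\'e complexes of finitely generated projective $\R\Gamma$--modules. Symmetric and quadratic $L$--groups agree because $\frac12\in\R$. The projective and free versions agree after tensoring with $\mathbb Q$, by the Rothenberg sequence.

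Suppose that $\Gamma$ acts tamely on an oriented homology $n$--manifold $Z$, preserving the orientation. Permutation modules with finite stabilizers are projective over $\R\Gamma$, and $Z$ is equivariantly dominated by a proper cocompact $\Gamma$--complex. Therefore $C_*(Z;\R)$ is chain equivalent to a finite complex of finitely generated projective modules. Its dual computes $H^*_c(Z;\R)$, by Lemma \ref{CompactSupports}. Applying the diagonal to the fundamental class in $H_n(Z/\Gamma;\R)$ gives a symmetric structure, and this is non-degenerate by Poincar\'e duality for $Z$. The resulting class is the \emph{symmetric signature}
$$\sigma_\Gamma(Z)\in\LL^n(\Gamma).$$
It is additive under disjoint union, changes sign with the orientation, and commutes with induction. A tame oriented cobordism gives an algebraic cobordism, by Lefschetz duality. The Eilenberg--Zilber theorem gives
\begin{equation}\label{Product}
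\sigma_{\Gamma\times\Z}(Z\times\R)=\sigma_\Gamma(Z)\otimes\sigma_\Z(\R).
\end{equation}

The following splitting is due to Shaneson for integral group rings, and to Novikov and Ranicki for general rings.

\begin{theorem}[\cite{Shaneson,RanickiLaurent}]\label{Splitting}
Let $i:\Gamma\to\Gamma\times\Z$ be the inclusion. The map
$$\LL^n(\Gamma)\oplus\LL^{n-1}(\Gamma)\to\LL^n(\Gamma\times\Z),\qquad (x,y)\mapsto i_*x+y\otimes\sigma_\Z(\R),$$
is an isomorphism.
\end{theorem}

Let $\beta:\LL^n(\Gamma\times\Z)\to\LL^{n-1}(\Gamma)$ be the projection to the second summand.

\begin{lemma}\label{Acyclic}
Suppose that $\Gamma$ acts tamely, preserving orientation, on two contractible homology $n$--manifolds $Z$ and $Z'$. Then $\sigma_\Gamma(Z)=\pm\sigma_\Gamma(Z')$.
\end{lemma}
\begin{proof}
Both chain complexes are projective resolutions of $\R$ over $\R\Gamma$. They are therefore chain equivalent, compatibly with the diagonals up to homotopy. Since $2$ is invertible, each symmetric structure is determined by the image of the fundamental class under the diagonal. The two fundamental classes are non-zero elements of $H_n(\Gamma;\R)\cong\R$, so they differ by a scalar $\lambda\neq0$. Rescaling the chain equivalence by $|\lambda|^{\pm1/2}$ makes the two structures agree up to sign.
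\end{proof}

As for free actions, $\beta$ is computed by passing to a hypersurface.

\begin{lemma}\label{Hypersurface}
Suppose that $\Gamma\times\Z$ acts properly, cocompactly, and locally linearly on an oriented manifold $Y$, preserving orientation. Let $f:Y\to\R$ be equivariant for the projection $\Gamma\times\Z\to\Z$. Suppose that $F=f^{-1}(0)$ is a locally linear $\Gamma$--manifold with a $\Gamma$--equivariant bicollar, on which $f$ has the sign of the collar coordinate. Then $\beta\sigma_{\Gamma\times\Z}(Y)=\pm\sigma_\Gamma(F)$.
\end{lemma}
\begin{proof}
A $\Gamma$--manifold with an invariant map to $\R/\Z$ determines a $(\Gamma\times\Z)$--manifold, by pulling back $\R\to\R/\Z$. In this way $Y$ is determined by $\bar Y=Y/\Z$ and the induced map $\bar f$. Choose a bicollar $F\times(-1,1)\subset\bar Y$, and a small round disk $D\subset(-1,1)\times(0,1)$ centered at $(0,\frac12)$. Put
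$$V=(\bar Y\times[0,1])\setminus(F\times\operatorname{int}D).$$
Let $I$ be the vertical segment from $(0,0)$ to $\partial D$. Then $F\times I$ is an invariant, properly embedded, two-sided hypersurface in $V$. Collapsing onto its collar coordinate gives an invariant map $V\to\R/\Z$. This map is invariantly homotopic to $\bar f$ on $\bar Y\times\{0\}$, and is constant on $\bar Y\times\{1\}$. On $F\times\partial D$ it is the projection followed by a map of degree $\pm1$. Cobordism invariance and \eqref{Product} give
$$\sigma_{\Gamma\times\Z}(Y)=i_*\sigma_\Gamma(\bar Y)\pm\sigma_\Gamma(F)\otimes\sigma_\Z(\R).\qedhere$$
\end{proof}

Next we extract a real number from a class in $\LL^4(\Gamma)$. A homomorphism $\phi:\Gamma\to\Pi$ determines an $L^2$--signature $\sign_\phi:\LL^4(\Gamma)\to\R$. This is the von Neumann signature of the form on second homology, with coefficients in the von Neumann algebra of $\Pi$ \cite{LS}. The trivial homomorphism gives the ordinary signature. Set
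$$\delta_\phi=\sign_\phi-\sign:\LL^4(\Gamma)\to\R.$$
For a manifold with boundary, the same difference is the $\rho$--invariant of Cheeger and Gromov.

\begin{theorem}[{\cite{CG}, \cite{CW}, \cite[Section 5]{COT}}]\label{Rho}
There is a real invariant $\rho(P,\phi)$ of closed oriented $3$--manifolds with homomorphisms $\phi:\pi_1(P)\to\Pi$, with the following properties. It changes sign with the orientation, vanishes when $\phi$ is trivial, and is unchanged when $\phi$ is followed by an injection. If $V$ is a compact oriented topological $4$--manifold with boundary components $P_j$, and $\phi:\pi_1(V)\to\Pi$ is a homomorphism, then
$$\sign_\phi(V)-\sign(V)=\sum_j\rho(P_j,\phi|_{P_j}).$$
\end{theorem}

If $\Pi=\Z/2$, then $\sign_\phi(V)$ is half of the signature of the corresponding double cover. When $P$ is equipped with a double cover, we write $\rho(P)$ for the invariant of the associated homomorphism to $\Z/2$. Since $\RP^3$ has an orientation reversing diffeomorphism,
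\begin{equation}\label{RhoRP}
\rho(\RP^3)=0.
\end{equation}

\begin{lemma}\label{Defect}
Suppose that $\Gamma$ acts tamely on an oriented homology $4$--manifold $Z$, preserving orientation. Suppose that $Z/\Gamma$ is obtained from a compact manifold $V$ by coning off its boundary components $P_j$, and that the action is free over $V$. Suppose also that each $\cone(P_j)$ is covered by copies of $\cone(\Sigma_j)$, where $\Sigma_j$ is a homology sphere whose stabilizer $\langle t_j\rangle$ has order two. Then for every homomorphism $\phi:\Gamma\to\Pi$,
$$\delta_\phi\sigma_\Gamma(Z)=\sum_{j\,:\,\phi(t_j)\neq1}\rho(P_j).$$
\end{lemma}
\begin{proof}
Let $Z_0\subset Z$ be the preimage of $V$. The complex $C_*(Z,Z_0;\R)$ is equivalent to a sum of complexes induced from the $C_*(\cone(\Sigma_j),\Sigma_j;\R)$. As $\R[\Z/2]$ is semisimple, each of these is equivalent to a module concentrated in degree four. Hence $H_2(Z_0)\to H_2(Z)$ is an isomorphism with coefficients in any $\R\Gamma$--module, and it preserves intersection forms. It follows that $\delta_\phi\sigma_\Gamma(Z)=\sign_\phi(V)-\sign(V)$. The homomorphism $\pi_1(P_j)\to\Pi$ factors through $\langle t_j\rangle$, on which $\phi$ is either trivial or injective. Theorem \ref{Rho} now gives the formula.
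\end{proof}

\section{A Free Involution}\label{SectionInvolution}

Here we find a replacement for $\RP^3$ for which \eqref{RhoRP} fails. Involutions of this kind are classical \cite{LdM}. We include the construction, an instance of Wall realization \cite{Wall}, because the Rokhlin invariant must also be controlled.

\begin{lemma}\label{Involution}
There is an integral homology $3$--sphere $\Sigma$ with Rokhlin invariant zero, and a smooth free orientation preserving involution $\tau$ of $\Sigma$, such that $P=\Sigma/\tau$ has $\rho(P)=-8$.
\end{lemma}
\begin{proof}
Let $A=(A_{ij})$ be the $E_8$ matrix, which is even, unimodular, and positive definite. Let $\alpha$ be the antipodal map of $S^3$. We construct a link of eight null-homotopic knots in $\RP^3$, with lifts $K_i$ and $\alpha K_i$, such that
$$\lk(K_i,K_j)=0\quad(i\neq j),\qquad \lk(K_i,\alpha K_j)=A_{ij}.$$
Begin with an unlink in a ball. Clasp the $i$th component with the $j$th along a path that lifts to a path from $K_i$ to $\alpha K_j$. If $i\neq j$, this changes both $\lk(K_i,\alpha K_j)$ and $\lk(K_j,\alpha K_i)$ by the sign of the clasp. If $i=j$, it changes $\lk(K_i,\alpha K_i)$ by twice that sign. No other linking numbers change. Since $A$ is symmetric with even diagonal, finitely many clasps produce the required link. Frame it so that all lifts have framing zero.

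Let $V$ be the trace of the surgery on this link. It is a cobordism from $\RP^3$ to a manifold $P$, and it has a double cover $\tilde V$, which is a cobordism from $S^3$ to a double cover $\Sigma$ of $P$. The intersection matrices of $V$ and $\tilde V$ are respectively
$$A\qquad\text{and}\qquad\begin{pmatrix}0&A\\A&0\end{pmatrix}.$$
The second matrix is unimodular, so $\Sigma$ is a homology sphere. It is also even with signature zero. Thus $\Sigma$ bounds the smooth spin manifold $D^4\cup\tilde V$ of signature zero, and its Rokhlin invariant vanishes. Finally, Theorem \ref{Rho} and \eqref{RhoRP} give $\rho(P)=\frac12\sign(\tilde V)-\sign(V)=-8$.
\end{proof}

From now on, $\Sigma$, $\tau$, and $P$ are as in Lemma \ref{Involution}.

\section{Persistent Torsion}\label{SectionTorsion}

The aim of this section is a group containing an involution that no finite quotient detects, but that a bounded cohomology class does detect. We start from Higman's group
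$$B=\langle a_i\ (i\in\Z/4)\mid a_ia_{i+1}a_i^{-1}=a_{i+1}^2\rangle.$$
It has no non-trivial finite quotients, and $a=a_1$ has infinite order \cite{Higman}. Its presentation complex $K_B$ is aspherical \cite{DV}. Let $B'$ be a second copy of $B$, with corresponding element $a'$, and define
$$\Lambda=\langle B,B',t\mid t^2=1,\ aa'=t\rangle.$$
If $J=\langle a,a'\mid (aa')^2\rangle\cong\Z*\Z/2$, then
\begin{equation}\label{Amalgam}
\Lambda=B*_{\langle a\rangle}J*_{\langle a'\rangle}B'.
\end{equation}
Let $K_\Lambda$ be obtained from $K_B\vee K_{B'}\vee\RP^\infty$ by attaching a $2$--cell along $aa't^{-1}$, where $t$ generates $\pi_1(\RP^\infty)$.

\begin{lemma}\label{LambdaBasic}
The complex $K_\Lambda$ is a $K(\Lambda,1)$, the element $t$ has order two, and $\Lambda$ has no non-trivial finite quotients.
\end{lemma}
\begin{proof}
Up to homotopy, $K_\Lambda$ consists of the aspherical complexes $K_B\vee\RP^\infty$ and $K_{B'}$, joined by an annulus along the loops $a^{-1}t$ and $a'$. Both loops have infinite order. So this graph of spaces is aspherical and its vertex groups inject. The last claim holds because $B$ and $B'$ generate $\Lambda$.
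\end{proof}

\begin{lemma}\label{BoundedClass}
There is a bounded normalized cocycle $e:\Lambda\times\Lambda\to\Z$ whose class restricts to the non-zero element of $H^2(\langle t\rangle;\Z)\cong\Z/2$.
\end{lemma}
\begin{proof}
Let $T$ be the Bass--Serre tree of \eqref{Amalgam}. Call a vertex \emph{white} if it is a coset of $J$, and \emph{black} otherwise. Realize $J$ as the Fuchsian group of a sphere with two cusps and one cone point of order two, with cusp subgroups $\langle a\rangle$ and $\langle a'\rangle$. This identifies the edges at the vertex $J$ with the parabolic points in $\partial\mathbb H^2$. The edges at each white vertex $u$ therefore carry a cyclic order, and these orders are preserved by $\Lambda$. Let $o_u$ be the orientation cocycle of the order at $u$. It is $\pm1$ on triples of distinct edges and $0$ on all other triples.

For a black vertex $v$, let $\pi_u(v)$ be the first edge of the geodesic from $u$ to $v$. For black vertices $v_0,v_1,v_2$, define
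$$c(v_0,v_1,v_2)=\sum_{u\text{ white}}o_u\bigl(\pi_u(v_0),\pi_u(v_1),\pi_u(v_2)\bigr).$$
A term is non-zero exactly when $u$ is the median of the three vertices. Thus $c=\pm1$ when the median is white, and $c=0$ when it is black. Each summand is a cocycle, so $c$ is a $\Lambda$--invariant cocycle.

Let $\varepsilon(v_0,v_1)\in\{0,1\}$ be the parity of the number of white vertices on $[v_0,v_1]$, and consider its coboundary
$$d\varepsilon(v_0,v_1,v_2)=\varepsilon(v_1,v_2)-\varepsilon(v_0,v_2)+\varepsilon(v_0,v_1).$$
The median lies on all three sides of the tripod, and every other vertex of the tripod lies on two. Hence $d\varepsilon\equiv c\pmod 2$. So $c'=\frac12(c+d\varepsilon)$ is a bounded, invariant, integer valued cocycle.

Let $v$ be the vertex $B$, and put $e(g,h)=c'(v,gv,ghv)$. This is a bounded normalized cocycle on $\Lambda$. Since $t\in J\setminus\langle a\rangle$, the vertices $v$ and $tv$ are distinct neighbors of the vertex $J$. Therefore
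$$e(t,t)=c'(v,tv,v)=\tfrac12(0+1-0+1)=1.$$
In the extension defined by $e$, a lift of $t$ squares to a generator of the central $\Z$. So the extension does not split over $\langle t\rangle$.
\end{proof}

\section{The Reflection Construction}\label{SectionQ}

In this section we construct $Q$ and compute its signature defect. We first fix some language for spaces with singular points modeled on $P$.

\begin{definition}[Conical Space]
A \emph{conical space} is a connected polyhedron $Z$ which is an oriented PL $4$--manifold, possibly with boundary, away from a discrete set of interior points with neighborhoods $\cone(P)$. The space $Z^b$ is obtained by replacing each of these cones by the mapping cylinder of the map $P\to\RP^\infty$ that classifies $\Sigma$. The fundamental groups of the copies of $\RP^\infty$ are the \emph{local groups}.
\end{definition}

Suppose that $Z^b$ is aspherical and that the local groups inject into $\pi_1(Z^b)$. Then the mapping cylinders lift to mapping cylinders of $\Sigma\to S^\infty$ in the universal cover of $Z^b$. Collapsing each copy of $S^\infty$ to a point is a homotopy equivalence. The result is a contractible polyhedron $\tilde Z$ with a proper simplicial action of $\pi_1(Z^b)$ and quotient $Z$. It is a manifold with a free action, except at points with neighborhoods $\cone(\Sigma)$, whose stabilizers are the conjugates of the local groups.

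We now thicken $K_\Lambda$. Attach eight oriented $1$--handles to $\cone(P)$, one for each generator of $B$ and $B'$. Represent $t$ by a loop in $P$ that does not lift to a loop in $\Sigma$. Then attach nine $2$--handles, along disjoint embedded curves in the boundary that represent the relators of $B$, the relators of $B'$, and $aa't^{-1}$. The result is a compact conical space $X$ with one singular point, and $X^b\simeq K_\Lambda$.

Next we apply the reflection trick (see \cite{Davis83} or \cite[Chapters 8 and 11]{DavisBook}). Choose a flag PL triangulation of $\partial X$ with vertex set $S$, and let $W$ be the associated right-angled Coxeter group. For $s\in S$, let $X_s\subset\partial X$ be the cell dual to $s$. Define
$$\hat M=(W\times X)/\sim,$$
where the relation is generated by $(w,x)\sim(ws,x)$ for $x\in X_s$. The gluing takes place along $\partial X$, away from the singular point, so $\hat M$ is a conical space without boundary. We orient the chamber $wX$ by $(-1)^{\ell(w)}$ times the orientation of $X$, where $\ell$ is word length.

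The kernel $W'$ of the abelianization $W\to(\Z/2)^S$ acts freely on $\hat M$. Its elements have even length, so it preserves the orientation. Put
$$M=\hat M/W',\qquad Q=\pi_1(M^b).$$
Then $M$ is a closed conical space with $2^{|S|}$ singular points, and $Q$ is finitely presented. Call a singular point \emph{even} or \emph{odd} according to the parity of $\ell(w)$ for its chamber $wX$. Half of the singular points of $M$ are even, and their links all have the same orientation.

\begin{lemma}\label{QStructure}
The following hold.
\begin{enumerate}[label=(\arabic*)]
\item The space $M^b$ is aspherical, and its local groups inject into $Q$.
\item There is a homomorphism $r:Q\to\Lambda$ which takes each local group isomorphically to a conjugate of $\langle t\rangle$.
\item There is a homomorphism $\phi:Q\to\Pi$ which is injective on the even local groups and trivial on the odd ones.
\item Every finite index subgroup of $Q$ contains all conjugates of all local groups.
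\end{enumerate}
\end{lemma}
\begin{proof}
List the elements of $W$ in order of non-decreasing length. For $w\neq1$, the chamber $wX$ meets the union of the earlier chambers in the union of the cells $wX_s$ with $\ell(ws)<\ell(w)$. These $s$ span a simplex of $\partial X$, so the intersection is a $3$--disk \cite[Sections 8 and 10]{Davis83}. Hence $\hat M^b$ is homotopy equivalent to a wedge of copies of $X^b$, one for each chamber. By Lemma \ref{LambdaBasic} it is aspherical, and its fundamental group is the free product $\Theta$ of copies $\Lambda_w$ of $\Lambda$, for $w\in W$. The covering $\hat M^b\to M^b$ gives an exact sequence
$$1\to\Theta\to Q\to W'\to1.$$
This proves (1). The folding map $M^b\to X^b$ is a homeomorphism on each chamber, and it induces the homomorphism in (2).

Let $\Theta_{\mathrm{odd}}$ be the normal closure in $\Theta$ of the factors $\Lambda_w$ with $\ell(w)$ odd. It is normal in $Q$, since $W'$ preserves the parity of chambers. Let $\phi$ be the quotient map to $\Pi=Q/\Theta_{\mathrm{odd}}$. The subgroup $\Theta/\Theta_{\mathrm{odd}}$ of $\Pi$ is the free product of the even factors, which proves (3).

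Finally, $\Lambda$ has no non-trivial finite quotients. So every finite index normal subgroup of $Q$ contains every $\Lambda_w$, and (4) follows.
\end{proof}

Let $U=\tilde M$. Since $\Sigma$ is a homology sphere, $U$ is a contractible homology $4$--manifold. The action of $Q$ on $U$ is tame and preserves orientation.

\begin{lemma}\label{FiniteSubgroups}
Every non-trivial finite subgroup of $Q$ has order two and is its own normalizer.
\end{lemma}
\begin{proof}
The fixed set in $U$ of a non-trivial finite $p$--subgroup is discrete, and so is a single point by Theorem \ref{Smith}. The subgroup and its normalizer both fix this point, so both have order two. The general case follows from Sylow's theorem.
\end{proof}

The even and odd singular points have opposite defects, which cancel in the total. The homomorphism $\phi$ is used to count only the even ones.

\begin{lemma}\label{NonZero}
If $Q_1\leq Q$ has finite index, then $\delta_\phi\sigma_{Q_1}(U)\neq0$, where $\phi$ is restricted to $Q_1$.
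\end{lemma}
\begin{proof}
Let $d$ be the index. By Lemma \ref{QStructure}(4), $Q_1$ contains every point stabilizer of $Q$, so $U/Q_1\to M$ is an unbranched cover of degree $d$. By Lemma \ref{QStructure}(3), the singular points whose stabilizers survive under $\phi$ are the $2^{|S|-1}d$ lifts of the even points. Their links are all copies of $P$ with the same orientation. Lemmas \ref{Defect} and \ref{Involution} give
$$\delta_\phi\sigma_{Q_1}(U)=\pm8\cdot2^{|S|-1}d.\qedhere$$
\end{proof}

\section{The Aspherical Manifolds}\label{SectionManifold}

Let $G$ be the central extension of $Q$ by $\Z$ defined by $r^*e$, where $e$ is the cocycle of Lemma \ref{BoundedClass}. We show that $G$ is the fundamental group of a closed smooth aspherical $5$--manifold. The singular points are filled using the following results of Freedman.

\begin{theorem}[{\cite[Sections 9.3, 10.2, and 11.1]{FQ}}]\label{Freedman}
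Every integral homology $3$--sphere bounds a compact contractible topological $4$--manifold $\Delta$. Every homeomorphism of $\partial\Delta$ extends to a homeomorphism of $\Delta$. The Kirby--Siebenmann invariant of $\Delta$, in $H^4(\Delta,\partial\Delta;\Z/2)\cong\Z/2$, is the Rokhlin invariant of $\partial\Delta$.
\end{theorem}

Let $\Sigma_\tau$ be the mapping torus of $\tau$. Equivalently, $\Sigma_\tau=\Sigma\times_{\Z/2}S^1$, where $\Z/2$ acts on the circle by a half turn.

\begin{lemma}\label{Filling}
There is a compact smooth $5$--manifold $\Delta_\tau$ with boundary $\Sigma_\tau$, such that the bundle projection $\Sigma_\tau\to S^1$ extends to a homotopy equivalence $\Delta_\tau\to S^1$.
\end{lemma}
\begin{proof}
Let $\Delta$ be a contractible manifold with boundary $\Sigma$. Extend $\tau$ to a homeomorphism of $\Delta$, which need not have finite order, and let $\Delta_\tau$ be its mapping torus. The projection to the circle is a homotopy equivalence.

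In dimension five, the only obstruction to extending the smooth structure from a collar of the boundary is the Kirby--Siebenmann class in $H^4(\Delta_\tau,\Sigma_\tau;\Z/2)$ \cite[Essays IV and V]{KS}. The cohomology of $(\Delta,\Sigma)$ is concentrated in degree four. By the Wang sequence, restriction to a fiber is therefore an isomorphism onto $H^4(\Delta,\Sigma;\Z/2)$. The fiber has a product neighborhood, so the obstruction restricts to the Kirby--Siebenmann invariant of $\Delta$. This vanishes by Theorem \ref{Freedman} and Lemma \ref{Involution}.
\end{proof}

\begin{theorem}\label{Manifold}
There is a closed smooth aspherical $5$--manifold $N_5$ with fundamental group $G$. Moreover, $G$ is quasi-isometric to $Q\times\Z$.
\end{theorem}
\begin{proof}
The cocycle $r^*e$ is bounded, so the second claim is Lemma \ref{Gersten}.

Since $M^b$ is a $K(Q,1)$, there is a principal circle bundle $E\to M^b$ with Euler class $[r^*e]$, and $E$ is a $K(G,1)$. Let $M_0$ be the complement in $M$ of the open cones. This is a compact PL $4$--manifold with boundary, so it is smoothable. The part $E_0$ of $E$ that lies over $M_0$ is then a compact smooth $5$--manifold with boundary.

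Consider one of the mapping cylinders of $P\to\RP^\infty$ in $M^b$. By Lemmas \ref{BoundedClass} and \ref{QStructure}(2), the bundle over $\RP^\infty$ is the non-trivial one, namely $S^\infty\times_{\Z/2}S^1$. The corresponding boundary component of $E_0$ is therefore $\Sigma\times_{\Z/2}S^1=\Sigma_\tau$. The part of $E$ over the cylinder is the mapping cylinder of
$$\Sigma\times_{\Z/2}S^1\longrightarrow S^\infty\times_{\Z/2}S^1.$$
The target projects by a homotopy equivalence to the circle $S^1/(\Z/2)$. So this part of $E$ is homotopy equivalent, relative to $\Sigma_\tau$, to the mapping cylinder of the bundle projection $\Sigma_\tau\to S^1$. By Lemma \ref{Filling}, the same is true of $\Delta_\tau$.

Let $N_5$ be obtained from $E_0$ by gluing a copy of $\Delta_\tau$ to each boundary component. Then $N_5$ is a closed smooth manifold homotopy equivalent to $E$.
\end{proof}

For $n\geq5$, define
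$$N_n=N_5\times(S^1)^{n-5},\qquad H_n=Q\times\Z^{n-4}.$$
By Theorem \ref{Manifold}, $N_n$ is a closed smooth aspherical $n$--manifold, and the finitely presented group $H_n$ is quasi-isometric to $\pi_1(N_n)$.

\section{Orbifold Actions}\label{SectionOrbifolds}

It remains to show that $H_n$ is not virtually isomorphic to an orbifold group. We first determine the local structure of a hypothetical action, and then cut it down to dimension four, where it can be compared with $U$. Throughout, $k=n-4$.

\begin{lemma}\label{Reduction}
Suppose that $H_n$ is virtually isomorphic to a group $\Gamma$ that acts properly, cocompactly, and locally linearly on a contractible manifold $Y$. Then for some finite index subgroup $Q_1\leq Q$, the group $Q_1\times\Z^k$ has such an action on $Y$, with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item The action preserves orientation, and is smooth if the action of $\Gamma$ is smooth.
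\item The manifold $Y$ has dimension $n$, point stabilizers have order at most two, and the fixed set of every involution has codimension four.
\item $\delta_\phi\,\beta^k\sigma_{Q_1\times\Z^k}(Y)\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Gamma_1/K\cong H'/K'$ be a virtual isomorphism, with $H'$ of finite index in $H_n$. By Lemma \ref{FiniteSubgroups}, a non-trivial finite subgroup of $H_n$ is generated by an involution $s\in Q$, and its normalizer is $\langle s\rangle\times\Z^k$. This has infinite index, so $K'$ is trivial. By Lemma \ref{FixedSets}(2), applied to $\Gamma_1$, the group $K$ acts trivially on $Y$. Hence $H'$ acts on $Y$. Replace $H'$ by its orientation preserving subgroup, and then by the finite index subgroup $(H'\cap Q)\times(H'\cap\Z^k)\cong Q_1\times\Z^k$. This gives (1).

The group $Q_1\times\Z^k$ also acts tamely on the contractible homology $n$--manifold $U\times\R^k$. Lemma \ref{CompactSupports} and Poincar\'e duality show that $\dim Y=n$. Point stabilizers are finite, so they have order at most two. If $s$ is an involution, its centralizer $\langle s\rangle\times\Z^k$ acts tamely on the $\F_2$--acyclic manifold $Y^s$, by Lemma \ref{FixedSets}(1). It also acts tamely on $\R^k$. Applying Lemma \ref{CompactSupports} with $\F_2$ coefficients gives $\dim Y^s=k$, which proves (2).

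By Lemma \ref{Acyclic} and \eqref{Product},
$$\beta^k\sigma_{Q_1\times\Z^k}(Y)=\pm\beta^k\sigma_{Q_1\times\Z^k}(U\times\R^k)=\pm\sigma_{Q_1}(U).$$
Now (3) follows from Lemma \ref{NonZero}.
\end{proof}

\begin{lemma}\label{LinearZero}
Suppose that $Q_1$ acts properly, cocompactly, and locally linearly on an oriented $4$--manifold $F$, preserving orientation. If the points with non-trivial stabilizer are isolated, then $\delta_\phi\sigma_{Q_1}(F)=0$.
\end{lemma}
\begin{proof}
Non-trivial stabilizers have order two, and a linear involution of $\R^4$ with an isolated fixed point is $-1$. So $F/Q_1$ is obtained from a compact manifold by coning off copies of $\RP^3$. Apply Lemma \ref{Defect} and \eqref{RhoRP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainSmooth}]
The manifold $N_n$, the group $H_n$, and the quasi-isometry were constructed in Section \ref{SectionManifold}. Suppose that $H_n$ is virtually isomorphic to the fundamental group of a closed smooth aspherical orbifold, and take the smooth action on $Y_k=Y$ given by Lemma \ref{Reduction}.

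Suppose inductively that $j\geq1$, and that $Q_1\times\Z^j$ acts smoothly, properly, and cocompactly on an oriented $(4+j)$--manifold $Y_j$. Suppose also that the action preserves orientation and that fixed sets of involutions have codimension four. A partition of unity gives a smooth map $f:Y_j\to\R$ which is equivariant for the projection to the last factor $\Z$. After adding a constant, $0$ is a regular value. The group $Q_1\times\Z^{j-1}$ acts properly and cocompactly on $Y_{j-1}=f^{-1}(0)$, preserving the induced orientation. The gradient flow for an invariant metric gives an equivariant bicollar. At a point of $Y_{j-1}$ fixed by an involution, $df$ is invariant, and so vanishes on the $(-1)$--eigenspace. Fixed sets therefore still have codimension four in $Y_{j-1}$.

After $k$ steps we reach a $4$--manifold $Y_0$ satisfying the hypotheses of Lemma \ref{LinearZero}. By Lemma \ref{Hypersurface},
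$$\delta_\phi\,\beta^k\sigma_{Q_1\times\Z^k}(Y)=\pm\delta_\phi\sigma_{Q_1}(Y_0)=0.$$
This contradicts Lemma \ref{Reduction}(3).
\end{proof}

Equivariant transversality is not available for general locally linear actions. When $n=5$ it can be avoided, because the hypersurface needs to meet the singular set of the quotient in only finitely many points.

\begin{proof}[Proof of Theorem \ref{MainTop}]
Suppose not, and take the locally linear action of $Q_1\times\Z$ on the $5$--manifold $Y$ given by Lemma \ref{Reduction}. Let $O$ be the quotient space. The fixed set $Y^s$ of an involution is an $\F_2$--acyclic $1$--manifold, and so is a line. These lines are pairwise disjoint, since point stabilizers have order at most two. They form a locally finite family, and the stabilizer of $Y^s$ is $\langle s\rangle\times\Z$. Hence the singular set $C\subset O$ is a finite disjoint union of circles $Y^s/\Z$, and $O\setminus C$ is a topological manifold.

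Choose a point on each circle, and disjoint closed linear charts
$$[-\tfrac14,\tfrac14]\times(D^4/\pm1)$$
centered at these points, each meeting $C$ in its axis. Orient each axis in the direction in which the generator of $\Z$ translates. Let $C'$ be the union of $C$ and the charts. Define $\bar f:C'\to\R/\Z$ to be the first coordinate on each chart, and a homeomorphism of degree one on each circle. This map lifts to an equivariant real valued function on the preimage of $C'$ in $Y$. A partition of unity gives some continuous equivariant function $Y\to\R$. The difference of these two functions descends to $C'$, and extends over $O$ by the Tietze theorem. Thus $\bar f$ extends to a map $O\to\R/\Z$ that is induced by an equivariant function $f:Y\to\R$.

The set $\bar f^{-1}(0)$ meets $C$ only at the centers of the charts. On a sufficiently small neighborhood of $C$, therefore, it lies in the interiors of the charts, where $\bar f$ is a coordinate projection. Apply topological transversality in the manifold $O\setminus C$, relative to a smaller closed neighborhood of $C$ (see \cite[Essay III]{KS}, and \cite[Section 9.5]{FQ} for four-dimensional preimages). After a homotopy supported away from $C$, the set $\bar f^{-1}(0)\setminus C$ is a bicollared $4$--manifold, across which $\bar f$ changes sign. Near $C$, the bicollar can be taken to be the one given by the charts.

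It follows that $F=f^{-1}(0)$ is a cocompact locally linear $Q_1$--manifold with an equivariant bicollar, and that its points with non-trivial stabilizer are isolated. Lemmas \ref{Hypersurface} and \ref{LinearZero} give
$$\delta_\phi\,\beta\sigma_{Q_1\times\Z}(Y)=\pm\delta_\phi\sigma_{Q_1}(F)=0,$$
which again contradicts Lemma \ref{Reduction}(3).
\end{proof}

\end{document}
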